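\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition} \newtheorem{definition}[theorem]{Definition}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bphi}{\overline{\varphi}}
\newcommand{\sltwo}{\mathrm{sl}_2}
\newcommand{\val}[1]{\langle #1\rangle}

\title[Lando's circumference conjecture]{Lando's circumference conjecture and the primitive part of a chord diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lando conjectured that the universal $\sltwo$ weight system maps the primitive part of a chord diagram to a polynomial whose degree is at most half the circumference of the intersection graph. We disprove this: for every $k$, the degree is unbounded on $k$-connected graphs of circumference $4k$. We also prove a corrected statement, valid for all weight systems at once. The primitive part of a chord diagram is a combination of connected Jacobi diagrams whose number of loops is at least the number of cycles that must be contracted to reduce the intersection graph to a point. Our counterexamples attain this bound.
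\end{abstract}

\maketitle

\section*{Notations}
Multigraphs may have parallel edges, and two parallel edges form a cycle of length $2$. A multigraph is \emph{$2$-edge-connected} if every partition of its vertices into two nonempty classes is crossed by at least two edges. The \emph{circumference} $c(G)$ of a connected graph $G$ is the length of its longest cycle, with $c(G)=2$ for a tree.

\section{Introduction}

\subsection{About the primitive part of a chord diagram}

Let $\A$ be the algebra over $\mathbb{Q}$ spanned by the chord diagrams modulo the 4-term relations. Its linear forms, the weight systems, govern the finite order invariants of framed knots. We recall some standard facts from \cite{BN} and \cite[Chapters 4--6]{CDM}.

A \emph{Jacobi diagram} of order $n$ is a graph with $2n$ vertices, each of which is either trivalent and cyclically oriented, or univalent. The univalent vertices, or \emph{legs}, are attached to an oriented circle, and every component has a leg. The circle may be cut open into a line. The algebra $\A$ is also the span of the Jacobi diagrams modulo the STU relation, and the AS and IHX relations hold in it. A Jacobi diagram is \emph{connected} if its graph is connected without the circle. If it then has order $n$ and $l$ legs, its number of \emph{loops} (its first Betti number) is $n+1-l$.

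The connected diagrams span the primitive elements of the Hopf algebra $\A$. In positive order, they have as a complement the space of \emph{decomposable} elements, spanned by the products of two elements of positive order. Let $\pi$ be the projection onto the primitive elements along the decomposable ones. It is the convolution logarithm of the identity (see \cite{Lando,KL}). In other words, if the components of a Jacobi diagram $J$ are indexed by a set $I$, and $J_S$ consists of those indexed by $S\subset I$, then
\begin{equation}
\label{eq:log}
\pi(J)=\text{the coefficient of }\prod_{i\in I}t_i\text{ in }\log\sum_{S\subset I}J_S\prod_{i\in S}t_i .
\end{equation}

Let $e_1,e_2,e_3$ be a basis of $\sltwo$ with $[e_a,e_b]=\mathrm{i}\sum_c\varepsilon_{abc}e_c$, declared orthonormal. The center of $U(\sltwo)$ is generated by $x=e_1^2+e_2^2+e_3^2$. The \emph{universal $\sltwo$ weight system} is the algebra morphism $\varphi:\A\to\mathbb{Q}[x]$ obtained by writing the same $e_a$ at both ends of each chord, multiplying along the line, and summing over all the indices. A Jacobi diagram with $l$ legs is sent to an element of degree at most $l$ in $U(\sltwo)$, hence to a polynomial of degree at most $l/2$ in $x$. We set
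$$\bphi=\varphi\circ\pi .$$

\subsection{About Lando's circumference conjecture}

The \emph{intersection graph} $G$ of a chord diagram $\D$ has the chords as vertices, two chords being adjacent when they cross. By a theorem of Chmutov and Lando \cite{CL}, it determines $\varphi(\D)$, and a lasting problem is to understand how. If $G$ is disconnected, then $\D$ is decomposable and $\pi(\D)=0$, so we assume that $G$ is connected.

When $G$ is complete, Bigeni \cite{Bigeni} identified the linear coefficient of $\varphi(\D)$, up to sign, with a normalized median Genocchi number $1,1,2,7,38,\ldots$ Zakorko \cite{Zakorko} then proved the continued fraction that Lando had predicted for the whole polynomial. For arbitrary graphs, Lando proposed the following (see \cite{Filippova,Yang,ZK}).

\begin{conjecture}[Lando]
\label{conj:lando}
The degree of $\bphi(\D)$ is at most $c(G)/2$.
\end{conjecture}

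Yang \cite{Yang} suggested an explanation that involves no Lie algebra.

\begin{conjecture}[Yang]
\label{conj:yang}
The element $\pi(\D)$ is a linear combination of connected Jacobi diagrams with at most $c(G)$ legs.
\end{conjecture}

For a diagram with $n$ chords, the known general bound is $\deg\bphi(\D)\le n/2$. It is a weight system form of the Melvin--Morton bound on the colored Jones polynomial \cite{BNG}. For even $n\ge4$, the coefficient of $x^{n/2}$ is twice a signed count of the Hamiltonian cycles of $G$, as conjectured in \cite{KLMR} and proved in \cite{BNV}. Conjecture~\ref{conj:lando} was verified by Filippova \cite{Filippova} for the complete bipartite graphs $K_{k,m}$ with $k\le3$. Zinova and Kazarian \cite{ZK} proved it for a class containing all the complete bipartite graphs. Conjecture~\ref{conj:yang} was verified in \cite{Yang} for $K_{2,m}$.

\subsection{The iterated circumference}

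\begin{definition}
Let $G$ be a connected graph with $n$ vertices. Let $\eta(G)$ be the least number of edges of a $2$-edge-connected multigraph on the vertex set of $G$ whose edges all join vertices adjacent in $G$. The \emph{iterated circumference} of $G$ is
$$L(G)=2n-\eta(G).$$
\end{definition}

Here is the reason for the name. Contract a cycle of $G$, then a cycle of the resulting graph, and so on until one vertex remains, any edge being allowed as a cycle of length $2$. The edges used form a $2$-edge-connected multigraph, and every $2$-edge-connected multigraph can be contracted along its own cycles. If the cycles have lengths $c_1,\ldots,c_r$, then $\sum(c_i-1)=n-1$. Therefore
$$L(G)=2+\max\sum_{i}(c_i-2)=n+1-\beta(G),$$
where $\beta(G)$ is the least possible number $r$ of contractions.

Let $n\ge 2$. If $G$ has $b$ bridges and contains $\alpha$ pairwise nonadjacent vertices, then
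\begin{equation}
\label{eq:easy}
c(G)\le L(G)\le\min\bigl(n,\ 2(n-\alpha),\ n+1-b\bigr).
\end{equation}
The upper bounds hold because, in the multigraph defining $\eta(G)$, every vertex has degree at least $2$ and every bridge of $G$ is doubled.

\subsection{How the iterated circumference controls the weight systems}

Our main theorem says that both conjectures hold with $L(G)$ in place of $c(G)$.

\begin{theorem}
\label{theo:main}
Let $\D$ be a chord diagram with connected intersection graph $G$. Then $\pi(\D)$ is a linear combination of connected Jacobi diagrams with at most $L(G)$ legs, that is, with at least $\beta(G)$ loops. In particular,
$$\deg\bphi(\D)\le L(G)/2 .$$
\end{theorem}

Thus, for every metrized Lie algebra, the weight of $\pi(\D)$ has degree at most $L(G)$ in the enveloping algebra. By Formula~(\ref{eq:easy}), the theorem contains the bound $n/2$. It also proves Conjecture~\ref{conj:yang} whenever $L(G)=c(G)$, for instance for all the complete bipartite graphs.

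The next theorem shows that the original conjectures are false, and that the new bound is attained far beyond the circumference.

\begin{theorem}
\label{theo:counter}
\leavevmode
\begin{enumerate}
\item[(a)] Let $1\le k\le m$. There is a diagram $\mathcal{E}_{k,m}$ with $k+3m$ chords whose intersection graph $G$ is $k$-connected and such that
$$c(G)=4k,\qquad \deg\bphi(\mathcal{E}_{k,m})=k+m=L(G)/2 .$$
Moreover, $\bphi(\mathcal{E}_{1,m})=x(2x-7)^m$.
\item[(b)] Let $r\ge1$ and $\ell\ge4r(3r+1)$, with $\ell\equiv r \bmod 2$. There is a diagram $\mathcal{F}_{\ell,r}$ with $\ell+2r$ chords whose intersection graph $G$ is $2$-connected, has maximum degree $3$ and no $4$-cycle, and such that
$$c(G)=\ell,\qquad \deg\bphi(\mathcal{F}_{\ell,r})=(\ell+r)/2=L(G)/2 .$$
\end{enumerate}
\end{theorem}

The smallest counterexample in this list is $\mathcal{E}_{1,2}$. Its graph consists of two copies of $K_4$ with a common vertex, and the coefficient $7$ is the Genocchi number attached to $K_4$ in \cite{Bigeni}. By part (a), no connectivity assumption repairs Conjecture~\ref{conj:lando}. The graphs of part (b) have no split in the sense used in \cite{CL}, so it does not help to assume that $G$ is prime either.

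Theorem~\ref{theo:main} is established in Section~\ref{sec:main} and Theorem~\ref{theo:counter} in Section~\ref{sec:counter}. Section~\ref{sec:open} lists two remaining questions.

\section{Proof of Theorem \ref{theo:main}}
\label{sec:main}

We detach the legs from the circle and let them move in the plane. We then merge the chords into larger and larger clusters, along cycles, in such a way that each edge used costs one trivalent vertex.

Sliding the end of a chord across the other chords is the mechanism behind the recurrence of Chmutov and Varchenko \cite{CV}. The planar calculus below is a version for Jacobi diagrams of the dot relation in affine Brauer categories (see \cite{BCNR}). We prove the properties that we need.

\subsection{Drawings}

\begin{definition}
Consider a finite graph whose vertices are trivalent and cyclically oriented, or univalent. The univalent vertices are now called \emph{tips}. A \emph{drawing} is a piecewise linear map from such a graph to the plane, such that no tip has the same image as another point of the graph. Edges may cross freely. The order of a drawing is half its number of vertices.

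Let $J$ be a drawing such that the vertical line through each tip contains no other vertex or corner. Place a horizontal line below $J$, oriented from left to right. For each tip, choose a point where the open downward ray from that tip meets $J$ or the line. Prolong the tip to that point and glue it there, orienting the new trivalent vertices counterclockwise. The \emph{value} $\val{J}\in\A$ is the sum of the resulting Jacobi diagrams over all the choices. A term having a component without legs counts as zero.
\end{definition}

Every term of $\val{J}$ has the order of $J$, and at most as many legs as $J$ has tips. If a vertical line separates $J$ into two drawings, then $\val{J}$ is the product of their values.

\begin{lemma}
\label{lem:skein}
The value extends to all drawings, with the following properties.
\begin{enumerate}
\item[(i)] It is constant along any homotopy through drawings.
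\item[(ii)] If a tip of $J$ moves across an edge, giving $J'$, then $\val{J}-\val{J'}=\val{J''}$. Here $J''$ is obtained from $J$ by prolonging the tip to the edge and gluing it, with the counterclockwise orientation (Figure~\ref{fig:skein}).
\item[(iii)] The AS and IHX relations hold inside any disc containing no tip.
\end{enumerate}
\end{lemma}

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[scale=0.8]
\draw (-1,0)--(1,0); \draw (0,1.2)--(0,0.4); \fill (0,0.4) circle(0.08);
\draw (1.75,0.2) node {$-$};
\draw (2.5,0)--(4.5,0); \draw (3.5,1.2)--(3.5,-0.5); \fill (3.5,-0.5) circle(0.08);
\draw (5.25,0.2) node {$=$};
\draw (6,0)--(8,0); \draw (7,1.2)--(7,0);
\end{tikzpicture}
\end{center}
\caption{A tip crossing an edge creates a trivalent vertex.}
\label{fig:skein}
\end{figure}

\begin{proof}
Subdivide the graph so that the map is affine on each segment and no segment joins two tips, and count the corners as vertices. Along a generic motion of the vertices, the defining sum can change in two ways, which occur one at a time.

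First, a vertex $w$ may cross the vertical line through a tip $t$. If $w$ is also a tip, we let $t$ be the higher of the two. Nothing changes if $w$ is above $t$. Otherwise, fix the choices made for all the tips other than $t$, and perform the corresponding gluings. What passes through the ray of $t$ is then a corner, a trivalent vertex, or a leg on the horizontal line. The sum of the gluings of $t$ to the branches on its left equals the sum of the gluings to the branches on its right. This is the AS, IHX or STU relation respectively. When $w$ is the neighbor of $t$, the gluing of $t$ to the segment $wt$ is missing from this identity. But that gluing creates an edge from a trivalent vertex to itself, so it vanishes by AS. Hence the value does not change.

Second, a tip may cross a segment. Its ray then gains or loses one intersection point, and the terms using that point add up to $\val{J''}$. This gives (ii) for a tip moving downwards, and the other case follows by AS.

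Being a drawing is an open condition on the positions of the vertices. So the value extends to all drawings by small perturbation, and (i) holds. For (iii), shrink the relation until no ray meets it.
\end{proof}

All these relations are local: an identity derived from them inside a disc holds whatever is drawn outside.

\subsection{Configurations}

Put the $2n$ endpoints of $\D$, in their order, on a parabola opening upwards, and draw the chords as straight segments. The downward rays meet no chord, so the value of this drawing is $\D$.

A set of chords is \emph{connected} if it is nonempty and induces a connected subgraph of $G$. For such a set $X$, let $U(X)$ be the open $\rho$-neighborhood of its convex hull. We fix $\rho>0$ so small that the following hold.
\begin{enumerate}
\item[(U1)] If $X$ and $Y$ are disjoint connected sets and $U(X)$ meets $U(Y)$, then a chord of $X$ crosses a chord of $Y$.
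\item[(U2)] If $q$ is an endpoint of a chord that is not in $Y$, then the closed downward ray from $q$ avoids the closure of $U(Y)$.
\end{enumerate}
For (U1), note that if two endpoints of $X$ alternate with two endpoints of $Y$, then the union of the chords of $X$ meets that of $Y$, since both unions are connected. If no endpoints alternate, the convex hulls are disjoint. Property (U2) follows from the strict convexity of the parabola.

\begin{definition}
A \emph{link} is a triple $(A,B,p)$, where $A$ and $B$ are disjoint connected sets and $p\in U(A)\cap U(B)$. It \emph{crosses} a partition into two classes if $A$ is contained in one class and $B$ in the other. It \emph{guards} a point $z$ if every set $U(Z)$ containing $z$ also contains $p$.

A \emph{configuration} is a partition of the chords into connected sets, called \emph{clusters}, together with the following data. Each cluster $X$ carries a drawing $J_X\subset U(X)$ of order $\#X$, and a finite family $\Lambda_X$ of links $(A,B,p)$ with $A,B\subset X$, repetitions being allowed. We require that the union of the $J_X$ be a drawing, and that:
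\begin{enumerate}
\item[(C1)] every partition of $X$ into two nonempty classes is crossed by at least two links of $\Lambda_X$;
\item[(C2)] $J_X$ has at least $\#\Lambda_X$ trivalent vertices;
\item[(C3)] every tip of $J_X$ is guarded by a link of $\Lambda_X$, or is \emph{free}, which means that it lies in no $U(Z)$ with $Z\cap X=\emptyset$.
\end{enumerate}
The value of the configuration is the value of the union of the $J_X$.
\end{definition}

The straight chords, taken as clusters without links, form a configuration with value $\D$. Its tips are free by (U2).

\begin{proposition}
\label{prop:step}
Modulo decomposable elements, the value of a configuration with at least two clusters is a linear combination of values of configurations with fewer tips.
\end{proposition}

Let us first deduce Theorem~\ref{theo:main}. By induction on the number of tips, $\D$ is congruent modulo decomposable elements to a combination of values of configurations with one cluster. In such a configuration, use (U1) to choose, for each link $(A,B,p)$, an edge of $G$ between $A$ and $B$. By (C1), these edges form a $2$-edge-connected multigraph on all the chords. By (C2), the drawing has at least $\eta(G)$ trivalent vertices, hence at most $L(G)$ tips. Its value is therefore a combination of Jacobi diagrams with at most $L(G)$ legs.

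By STU, a disconnected Jacobi diagram equals the product of its components plus diagrams with fewer legs. So $\D$ is congruent to a combination of \emph{connected} diagrams with at most $L(G)$ legs. This combination is primitive, hence equal to $\pi(\D)$.

The rest of this section proves Proposition~\ref{prop:step}.

\begin{lemma}
\label{lem:move}
In a configuration, move the edges of $J_X$ inside $U(X)$ by a generic homotopy that fixes the tips. Then the value changes by a linear combination of values of configurations with fewer tips.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:skein}, the value only jumps when an edge of $J_X$ passes over a tip $t$. Up to sign, the jump is the value of the drawing in which $t$ is glued to that edge. If $t$ belongs to $J_X$, this drawing is a configuration with the same clusters and links.

Suppose that $t$ belongs to $J_Y$ with $Y\neq X$. As $t\in U(X)$, it is not free. So it is guarded by some $(A,B,p)\in\Lambda_Y$, and $p\in U(X)$. Merge $X$ and $Y$ into one cluster, which is connected by (U1). Give it the links of $\Lambda_X$ and $\Lambda_Y$, except that $(A,B,p)$ is replaced by the two links
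$$(A,X,p)\quad\text{and}\quad(X,B,p).$$
We have added one link and one trivalent vertex, so (C2) holds. The new links guard the same points as the old one, so (C3) holds.

For (C1), consider a partition of $X\cup Y$ into two nonempty classes. If it splits $X$, two links of $\Lambda_X$ cross it. If it is $\{X,Y\}$, both new links cross it. Otherwise it splits $Y$ but not $X$, so two links of $\Lambda_Y$ cross it. If $(A,B,p)$ is one of them, then one of the two new links crosses it in its place.
\end{proof}

\subsection{Bands}

Fix a configuration with at least two clusters. For each cluster $X$, choose an endpoint $q_X$ of one of its chords. Choose a simple polygonal arc in $U(X)$ that starts at $q_X$ and passes through all the tips of $J_X$. We take these arcs in general position, so that they meet in finitely many transversal double points, called \emph{crossings}. No crossing is a tip or an end of an arc, and none lies on the boundary of a set $U(Z)$.

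Surround the crossings $p$ by small disjoint discs $\Delta_p$ that avoid these tips, ends and boundaries, and meet the arcs only in two diameters. If $p$ is a crossing of $X$ and $Y$, then
\begin{equation}
\label{eq:guard}
\Delta_p\subset U(X)\cap U(Y),\ \text{ and the link }(X,Y,p)\text{ guards all of }\Delta_p .
\end{equation}

Thicken each arc into a thin band $R_X\subset U(X)$. Two bands meet only in small parallelograms, the \emph{gates}, one inside each $\Delta_p$. Since $U(X)$ is convex, Lemma~\ref{lem:move} allows us to assume that $J_X$ lies in $R_X$, and traverses each disc $\Delta_p$ met by $R_X$ as a family of parallel strands running along the band.

Number the gates of $R_X$ by $1,\ldots,M$ starting from $q_X$, where $M=M_X$. They cut the band into \emph{rooms} $0,\ldots,M$, the gate $k$ lying between the rooms $k-1$ and $k$. For $0\le a\le b\le M$, let $J_X[a,b]$ be obtained from $J_X$ by squeezing the band along itself: everything before the room $a$ is pushed into the room $a$, and everything after the room $b$ is pushed into the room $b$. A room meets no other band, so isotopies inside the rooms never affect the values that we consider.

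Omitting the subscript $X$, define the formal combinations
\begin{align*}
\delta(i,i)&=J[i-1,i]-J[i-1,i-1],\\
\delta(i,j)&=J[i-1,j]-J[i,j]-J[i-1,j-1]+J[i,j-1]\qquad(i<j),
\end{align*}
where $1\le i\le j\le M$. By telescoping,
\begin{align}
\sum_{j>k}\delta(k,j)&=\bigl(J[k-1,M]-J[k,M]\bigr)-\bigl(J[k-1,k]-J[k,k]\bigr),\label{eq:left}\\
\sum_{i<k}\delta(i,k)&=\bigl(J[0,k]-J[0,k-1]\bigr)-\delta(k,k),\label{eq:right}\\
\sum_{i\le j}\delta(i,j)&=J-J[0,0].\label{eq:all}
\end{align}

We place $J_X[0,0]$ very close to $q_X$. By (U2), its tips are free, and it can be carried downwards and then far to one side without meeting the other bands. So any union of squeezed drawings, one for each cluster, that involves some $J_X[0,0]$ has a decomposable value.

Call \emph{state} a choice of integers $1\le i_X\le j_X\le M_X$ for every cluster $X$. Extending unions multilinearly, we get from Formula~(\ref{eq:all})
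\begin{equation}
\label{eq:states}
\Bigl\langle\bigcup_XJ_X\Bigr\rangle\equiv\sum_{\text{states}}\Bigl\langle\bigcup_X\delta_X(i_X,j_X)\Bigr\rangle
\end{equation}
modulo decomposable elements.

Let the gate $k$ of $R_X$ lie in $\Delta_p$. Consider a difference $J[a,k]-J[a,k-1]$ with $a<k$, or $J[k-1,b]-J[k,b]$ with $b\ge k$. Its two terms can be drawn so as to agree outside $\Delta_p$. Inside $\Delta_p$, the first term shows a picture $X_1$ in which the strands pass through the gate and end just beyond it, in a small \emph{bud}. The second term shows the picture $X_0$ in which the bud has been withdrawn through the gate. We call $X_1-X_0$ a \emph{marked difference}. For $i<j$, the combination $\delta(i,j)$ shows marked differences in the discs of the gates $i$ and $j$, and a single drawing elsewhere. The combination $\delta(k,k)$ is a marked difference that we draw entirely inside $\Delta_p$.

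\begin{lemma}
\label{lem:local}
Let $p$ be a crossing of $X$ and $Y$. Suppose that, inside $\Delta_p$, the cluster $X$ shows a marked difference, while $Y$ shows nothing, or parallel strands, or a marked difference.
\begin{enumerate}
\item[(i)] Without changing the value, the union can be replaced by a linear combination of pictures in $\Delta_p$ with at least one additional trivalent vertex.
\item[(ii)] If $Y$ shows a marked difference and the drawing of $X$ lies entirely in $\Delta_p$, we can obtain at least two additional trivalent vertices.
\end{enumerate}
The order is preserved in both cases.
\end{lemma}

\begin{proof}
(i) Withdraw the bud of $X$ by an isotopy of its band. The only events are the passages of its tips across the strands of $Y$, and Lemma~\ref{lem:skein} applies to each of them.

(ii) Inside $\Delta_p$, the picture $X_0$ does not meet the band of $Y$. So the union $(X_1-X_0)\cup(Y_1-Y_0)$ can be replaced by $X_1\cup(Y_1-Y_0)$. Withdrawing the bud of $Y$, we obtain $\sum_t\sum_sK_{t,s}$. Here $t$ runs over the tips of this bud, $s$ runs over the strands of $X_1$ in the gate, and $K_{t,s}$ has $t$ glued to $s$, always from the same side.

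We claim that $\sum_sK_{t,s}$ vanishes modulo the pictures with at least two additional trivalent vertices. By Lemma~\ref{lem:skein} and the convexity of $\Delta_p$, modulo these pictures, a picture with one additional vertex depends only on its abstract graph, relative to the boundary of $\Delta_p$. We may also use AS and IHX. These relations imply the Kirchhoff law \cite[Section 5.2]{CDM}: if an edge is glued in turn to all the edges leaving a portion of the graph that contains no tip, with coherent orientations, then the sum is zero.

Apply this law to the part of $X_1$ on one side of the gate, with its tips cut off. It turns $\sum_sK_{t,s}$ into a signed sum of graphs in which $t$ is glued to the edge ending at a tip $t'$ of $X_1$. Such a graph has a second description: the edges of $t$ and $t'$ are joined end to end, and a pendant edge is glued at the junction. Now apply the Kirchhoff law to this pendant edge and to the whole of $X_1$, again with its tips cut off. Apart from the junction, every edge leaving this portion ends at a tip, because $X_1$ does not reach the boundary of $\Delta_p$. So each resulting graph has two tips adjacent to the same trivalent vertex. It equals its opposite by AS, which proves the claim.
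\end{proof}

\subsection{Patterns}

If the gate $k$ of $R_X$ lies in $\Delta_p$, a \emph{condition on $X$ at $p$} is one of the three statements
$$i_X=k<j_X,\qquad i_X<j_X=k,\qquad i_X=j_X=k .$$
The last one is called \emph{short}. A \emph{pattern} is a set of conditions of one of the following two kinds.
\begin{enumerate}
\item[(P1)] For a crossing $p$ of $X$ and $Y$: the short condition on $X$ at $p$, and a condition on $Y$ at $p$.
\item[(P2)] For distinct clusters $X_1,\ldots,X_r$ with $r\ge2$, and distinct crossings $p_1,\ldots,p_r$, where $p_s$ is a crossing of $X_s$ and $X_{s+1}$ (indices modulo $r$): a condition on each $X_s$ at $p_s$.
\end{enumerate}

\begin{lemma}
\label{lem:cover}
Every state satisfies all the conditions of some pattern.
\end{lemma}

\begin{proof}
Walk from cluster to cluster. Always leave a cluster $X$ through its gate $i_X$ or $j_X$, and never through the crossing by which the walk has just arrived. If this is impossible at some step, the current cluster satisfies the short condition at the crossing of arrival, and we have found a pattern (P1). Otherwise, the first repetition of a cluster gives a pattern (P2).
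\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
By Lemma~\ref{lem:cover} and inclusion-exclusion, the right-hand side of Formula~(\ref{eq:states}) is a signed sum of partial sums $\Sigma_{\mathcal{P}}$. Here $\mathcal{P}$ is a nonempty set of patterns, and $\Sigma_{\mathcal{P}}$ is the sum over the states that satisfy all of them. Fix a set $\mathcal{P}$ for which such states exist.

Each condition concerns only one cluster, so the summation can be carried out separately for each cluster $X$. There are five cases:
\begin{itemize}
\item no condition is imposed on $X$, and we get Formula~(\ref{eq:all});
\item the only condition is $i_X=k<j_X$, and we get Formula~(\ref{eq:left});
\item the only condition is $i_X<j_X=k$, and we get Formula~(\ref{eq:right});
\item the only condition is $i_X=j_X=k$, and we get $\delta_X(k,k)$;
\item the conditions are $i_X=k<j_X$ and $i_X<j_X=k'$, and we get $\delta_X(k,k')$.
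\end{itemize}
In every case we get a signed sum of expressions of the following form. They show a marked difference in each disc where a condition is imposed on $X$. Outside these discs they consist of a single drawing, which shows nothing or parallel strands in every other disc. Finally, \emph{every tip outside the marked discs is at its original position or is free}. Indeed, all the displaced tips are placed in the marked discs, except for those of $J_X[0,0]$.

Let $H$ be the multigraph on the clusters that has one edge for each crossing used in $\mathcal{P}$, this edge being doubled if the crossing is used by a pattern (P1) of $\mathcal{P}$. It has at least one edge, and every edge lies on a cycle. Hence its components are $2$-edge-connected.

Apply Lemma~\ref{lem:local} in the disc of each crossing used in $\mathcal{P}$, taking part (ii) for the doubled edges. The discs are disjoint, so this can be done in all of them at once. It expresses $\Sigma_{\mathcal{P}}$ as a linear combination of values of drawings with fewer tips. In these drawings, every edge of $H$ has contributed a new trivalent vertex in its disc.

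It remains to make each of these drawings a configuration. Merge the clusters of each component of $H$; the union is connected by (U1). Keep the old links, and add a link $(X,Y,p)$ for each edge of $H$ coming from a crossing $p$ of $X$ and $Y$. Then (C2) holds by the count just made. Condition (C3) holds by Formula~(\ref{eq:guard}), since a tip is at its original position, or is free, or lies in the disc of an edge of $H$. For (C1), consider a partition of a new cluster into two nonempty classes. If it splits an old cluster, two old links cross it. Otherwise it is a partition of a component of $H$, and two new links cross it.
\end{proof}

Theorem~\ref{theo:main} is now proved.

\section{Proof of Theorem \ref{theo:counter}}
\label{sec:counter}

\subsection{The diagrams $\mathcal{E}_{k,m}$}

Take $k$ parallel vertical chords, and $m$ groups of three nearly horizontal chords that cross all the vertical ones. The three chords of a group cross each other, and chords of different groups do not cross. This is $\mathcal{E}_{k,m}$.

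Its graph $G$ is the join of $k$ isolated vertices with $m$ disjoint triangles, so it is $k$-connected. Between two successive vertical chords, a cycle visits at most three horizontal ones. As $m\ge k$, it follows that $c(G)=4k$. In a $2$-edge-connected spanning multigraph, the vertices of a triangle have total degree at least $6$, and at least two edges leave the triangle. So at least $4$ edges meet each triangle. This gives $\eta(G)\ge4m$ and $L(G)\le2(k+m)$. In view of Theorem~\ref{theo:main}, it suffices to show that $\bphi(\mathcal{E}_{k,m})$ has degree $k+m$.

Repeated indices are summed below. A group of $r$ pairwise crossing horizontal chords acts on $w\in U(\sltwo)$ by
$$T_r(w)=e_{b_1}\cdots e_{b_r}\,w\,e_{b_1}\cdots e_{b_r}.$$
We have $T_1=T=x-y$, where $y=\frac12\,\mathrm{ad}(e_b)\,\mathrm{ad}(e_b)$. The following identities are small cases of the calculus of shares of \cite{Zakorko,ZK}.

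\begin{lemma}
\label{lem:T}
We have $T_2=T^2-T$ and $T_3=T^3-4T^2+2T+x^2$.
\end{lemma}

\begin{proof}
The commutation relations give
$$\mathrm{i}\,\varepsilon_{abd}\,e_ae_b=-e_d,\qquad \mathrm{i}\,\varepsilon_{acd}\,e_ae_be_c=x\delta_{bd}-e_be_d-e_de_b .$$
Hence $(T_2-T^2)(w)=e_ae_b\,w\,[e_a,e_b]=-T(w)$, and
$$(T_3-TT_2)(w)=e_ae_be_c\,w\,[e_a,e_be_c]=-T_2(w)+(x^2-T_2-T^2)(w).\qedhere$$
\end{proof}

By Lemma~\ref{lem:T}, modulo $t^4$ we have
$$\log\sum_rT_r\frac{t^r}{r!}=Tt-T\frac{t^2}{2}+(x^2-T^2+2T)\frac{t^3}{6}.$$
So, modulo $t^4$, the series $\sum_rT_rt^r/r!$ is the product of a series in $x$ and $t$ alone with
$$Q(t)=\exp\Bigl(-yt+y\frac{t^2}{2}-(y^2+2y)\frac{t^3}{6}+xy\frac{t^3}{3}\Bigr).$$
For a polynomial $f$ in $x$ and $y$, seen as an operator, put
$$\mu_s(f)=f(e_{a_1}\cdots e_{a_s})\;e_{a_s}\cdots e_{a_1}.$$
A subdiagram with $s$ vertical chords and $r_i$ chords in the $i$-th group has weight $\mu_s(T_{r_1}\cdots T_{r_m})$. By Formula~(\ref{eq:log}), the polynomial $\bphi(\mathcal{E}_{k,m})$ is $k!\,6^m$ times the coefficient of $u^kt_1^3\cdots t_m^3$ in $\log Z$, where
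$$Z=\sum_{s\ge0}\frac{u^s}{s!}\,\mu_s\bigl(Q(t_1)\cdots Q(t_m)\bigr).$$
The factors that we have dropped only add terms free of $u$ to the logarithm.

We have $\mu_0(f)=f|_{y=0}$ and $\mu_1(f)=x\,f|_{y=1}$. At $y=1$, the coefficient of $t^3/6$ in $Q(t)$ is $2x-7$. This gives $\bphi(\mathcal{E}_{1,m})=x(2x-7)^m$.

In general, $\mu_s(y^d)$ is central and has degree at most $2s$ in $U(\sltwo)$. So it is a polynomial of degree at most $s$ in $x$. Let $a_{s,d}$ be its coefficient of $x^s$, and set
$$F(u,t)=\sum_{s,d\ge0}a_{s,d}\frac{u^st^d}{s!\,d!}.$$

\begin{lemma}
\label{lem:positive}
For $1\le k\le m$, the coefficient $\gamma_{k,m}$ of $u^kt^m$ in $g=\log F-u$ is positive.
\end{lemma}

\begin{proof}
In the associated graded algebra, the tensor $e_{a_1}\cdots e_{a_s}\otimes e_{a_s}\cdots e_{a_1}$ becomes the function $z^s$, where $z=p\cdot q$ and $p,q\in\mathbb{R}^3$. Multiplying the two factors amounts to setting $q=p$. Restrict $p$ and $q$ to the unit sphere, on which $x=1$. There $y$ acts on the variable $p$ as $-\frac12$ times the Laplacian, so that
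$$y\,z^s=\binom{s+1}{2}z^s-\binom{s}{2}z^{s-2},\qquad a_{s,d}=(y^dz^s)|_{z=1}.$$
Therefore $F(u,0)=e^u$ and $F_t=uF_u+\frac{u^2}{2}(F_{uu}-F)$. In terms of $g$, this reads
$$g(u,0)=0,\qquad g_t=u+(u+u^2)g_u+\frac{u^2}{2}\bigl(g_{uu}+g_u^2\bigr).$$
By induction on the degree in $t$, all the coefficients of $g$ are nonnegative. Moreover, $\gamma_{1,1}=1$ and $(m+1)\gamma_{k,m+1}\ge k\gamma_{k,m}+(k-1)\gamma_{k-1,m}$. The lemma follows by induction on $m$.
\end{proof}

Give $x$, $u$ and the $t_i$ the degrees $3$, $-3$ and $-1$. All the terms of $Z$ then have degree at most $0$, and its part of degree $0$ is $F\bigl(xu,\,x(t_1^3+\cdots+t_m^3)/3\bigr)$. Taking logarithms, we find
$$\bphi(\mathcal{E}_{k,m})=2^m\,k!\,m!\,\gamma_{k,m}\,x^{k+m}+\text{lower terms}.$$
With Lemma~\ref{lem:positive}, this proves part (a).

\subsection{The diagrams $\mathcal{F}_{\ell,r}$}

Put $N=3r+1$ and $n=\ell+2r$. Place $\ell$ short chords around the circle, each crossing only its two neighbors, so that they form a cycle $C$ in the intersection graph. Select $4r$ of them, any two being at distance at least $N$ along $C$. For each selected chord, mark a point on the part of the circle covered by that chord alone. Divide the marked points into $r$ groups of four consecutive ones, and join each group by two crossing chords, which we call \emph{inner}. This is $\mathcal{F}_{\ell,r}$.

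Its graph $G$ is $2$-connected and has maximum degree $3$. The selected vertices cut $C$ into \emph{segments} of length at least $N$, whose interior vertices have degree $2$. Every cycle contains a whole segment, so there is no $4$-cycle. A cycle through an inner chord misses the interior of a segment, so its length is at most $n-3r<\ell$. Thus $c(G)=\ell$.

Let $G'$ be obtained from $G$ by deleting at least one edge of $C$. If $G'$ is connected, the other edges of the same segment are bridges, and Formula~(\ref{eq:easy}) gives
\begin{equation}
\label{eq:broken}
L(G')\le n+1-3r<\ell+r .
\end{equation}
On the other hand, a $2$-edge-connected spanning multigraph containing $C$ needs at least three more edges for each pair of inner chords, so it has at least $\ell+3r$ edges. Together, these two facts give $L(G)\le\ell+r$. It remains to show that $\bphi(\mathcal{F}_{\ell,r})$ has degree $(\ell+r)/2$.

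Two consecutive short chords have a pair of adjacent ends, and exchanging these ends deletes the corresponding edge of $C$. By STU, the alternating sum over all the sets of such exchanges is, up to sign, a Jacobi diagram $W$. It consists of the inner chords and of a wheel with $\ell$ legs. By Theorem~\ref{theo:main} and Formula~(\ref{eq:broken}), each nonempty set of exchanges contributes to $\bphi(W)$ a polynomial of degree less than $(\ell+r)/2$. So it suffices to find the degree of $\bphi(W)$.

We evaluate at $x=j(j+1)$, in the representation $V_j$ of dimension $2j+1$, and let $j\to\infty$. Consider the wheel together with $s$ of the inner chords. Up to a fixed sign, its weight is $(2j+1)^{-1}$ times the trace of a product of operators on $V_j\otimes V_1$. Each leg of the wheel contributes $\Omega=e_a\otimes e_a$, and each end of a chord contributes an operator $e_a\otimes1$, of norm $j$.

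On the summands of $V_j\otimes V_1=V_{j+1}\oplus V_j\oplus V_{j-1}$, the operator $\Omega$ has the eigenvalues $\omega_+=j$, $-1$ and $\omega_-=-j-1$. The operators $e_a\otimes1$ span a copy of $V_1$. By the Clebsch--Gordan rule, they have no component between $V_{j+1}$ and $V_{j-1}$, and their compression to $V_{j\pm1}$ is a scalar $g_\pm$ times the action of $e_a$. Let $x_\pm$ be the value of the Casimir element on $V_{j\pm1}$. Multiplying the compression by the action of $e_a$ and summing over $a$ gives $g_\pm x_\pm=x+\omega_\pm$, so
$$x_+=(j+1)(j+2),\quad g_+=\frac{j}{j+1},\qquad x_-=j(j-1),\quad g_-=\frac{j+1}{j}.$$

Decompose each run of consecutive factors $\Omega$ along the three summands. Every run has length at least $N$, so the terms involving the middle summand contribute $O(j^{\ell-N+2s})$. In the other terms, all the runs lie in the same summand $V_{j\pm1}$.

The subdiagrams of a pair of crossing chords have the generating function $P(t,t';x)=1+x(t+t')+x(x-1)tt'$. The coefficient of $tt'$ in $P(g_\pm^2t,g_\pm^2t';x_\pm)/P(t,t';x)$ is
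$$h_\pm=(g_\pm^2x_\pm-x)^2+x-g_\pm^4x_\pm=\pm2j+O(1).$$
In Formula~(\ref{eq:log}), the coefficient of the variable of the wheel is a quotient: the generating function of the subdiagrams containing the wheel, divided by that of the subdiagrams without it. Hence
\begin{align*}
\pm\bphi(W)&=\sum_\pm\frac{2j+1\pm2}{2j+1}\,\omega_\pm^\ell\,h_\pm^r+O(j^{\ell-N+4r})\\
&=2^r\bigl(1+(-1)^{\ell+r}\bigr)j^{\ell+r}+O(j^{\ell+r-1}).
\end{align*}
Since $\ell+r$ is even, $\bphi(W)$ has degree $(\ell+r)/2$ in $x$. This proves part (b), and completes the proof of Theorem~\ref{theo:counter}.

\section{Open problems}
\label{sec:open}

The bound of Theorem~\ref{theo:main} is not attained by $\bphi$ on every diagram. For $m$ triangles with a common vertex, we have $L(G)=m+2$, whereas the coefficient of $t^2$ in $Q(t)$ gives $\bphi(\D)=2^mx$. When $L(G)=n$, the cancellations are described by the signed count of Hamiltonian cycles of \cite{KLMR,BNV}. Is there a similar formula for the part of $\pi(\D)$ with $L(G)$ legs, as a sum over the smallest $2$-edge-connected spanning multigraphs of $G$?

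On prime graphs, Theorem~\ref{theo:counter}(b) shows that the difference between $2\deg\bphi(\D)$ and $c(G)$ is unbounded. We do not know whether their ratio is bounded on these graphs.

\end{document}
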